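\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\emp}{\varnothing}
\DeclareMathOperator{\rev}{rev}

\title{The proportion of even binary words that are not\\ shuffle squares is $\exp(-\Theta(n^{3/5}))$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A word is a shuffle square if it can be split into two identical subsequences. He and Post proved that there are $(\frac12-o(n^{-1/15}))4^n$ binary shuffle squares of length $2n$, and asked whether the true error term is polynomial or exponential. We show that it is neither: the number is
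\[
\Bigl(\tfrac12-\exp\bigl(-\Theta(n^{3/5})\bigr)\Bigr)4^n .
\]
The exponent $3/5$ is the same for random binary words with any fixed bias.
\end{abstract}

\section{Introduction}

A word is a \emph{shuffle square} if its positions can be partitioned into two sets that spell the same word. Let $\mathcal S_2(n)$ be the set of binary shuffle squares of length $2n$. Every shuffle square is \emph{even}, meaning that each letter occurs an even number of times. Exactly half of the binary words of length $2n$ are even.

\paragraph{Previous results.}
Henshall, Rampersad and Shallit \cite{HRS} raised the problem of counting shuffle squares. He, Huang, Nam and Thaper \cite{HHNT} proved $|\mathcal S_2(n)|\ge\binom{2n}{n}$ and conjectured that almost all even binary words are shuffle squares. He and Post \cite{HP} proved this conjecture in the form
\[
\frac12-\frac{|\mathcal S_2(n)|}{4^n}=o(n^{-1/15}),
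\]
and asked whether the error term is actually polynomial or exponential. To our knowledge this is the best previous bound. Other recent work \cite{GPR,Z} characterizes the shuffle squares in special classes of binary words. Recognizing shuffle squares is NP-complete \cite{BS}, even over the binary alphabet \cite{BV}.

\paragraph{New results.}
We determine the error term up to a constant factor in the exponent.

\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that, for all sufficiently large $n$,
\[
\exp\bigl(-2.6\,n^{3/5}\bigr)\le \frac12-\frac{|\mathcal S_2(n)|}{4^n}\le \exp\bigl(-c\,n^{3/5}\bigr).
\]
\end{theorem}

We prove this for biased letters too. Call a word \emph{$p$-random} if its letters are independent, each being $1$ with probability $p$ and $0$ otherwise. Let $f_p(n)$ be the probability that a $p$-random word of length $2n$ is even but is not a shuffle square. The quantity in Theorem~\ref{thm:main} is $f_{1/2}(n)$.

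\begin{theorem}\label{thm:p}
For every $p\in(0,1)$ there are $c,C>0$ such that, for all sufficiently large $n$,
\[
\exp(-Cn^{3/5})\le f_p(n)\le\exp(-cn^{3/5}).
\]
For $p=1/2$ one may take $C=2.6$.
\end{theorem}

Section~\ref{sec:end} gives two consequences, one for words that are not even and one for finding the two copies in polynomial time.

\paragraph{Outline.}
Shuffle squares are the words accepted by a nondeterministic queue. When the contents of the queue are completely replaced, its imbalance between ones and zeros is preserved up to sign, apart from the imbalance of the input read meanwhile. The prefix $01^L$, which has probability $e^{-\Theta(L)}$, forces an imbalance of order $L$. With probability $e^{-\Theta(n/d^2)}$, all later factors have imbalance at most $d$. Emptying the queue then takes at least about $L^2/d$ letters. Balancing $L\asymp n/d^2$ and $L^2/d\asymp n$ gives $d\asymp n^{1/5}$ and $L\asymp n^{3/5}$. This is the lower bound (Section~\ref{sec:lower}).

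For the upper bound we make the queue long on purpose. Section~\ref{sec:steer} shows that about $m^{5/3}$ random letters suffice to turn a queue $1^X$ with $X\asymp m$ into any nearby queue $1^Y$ of the right parity, with failure probability $e^{-\Omega(m)}$. Section~\ref{sec:grow} uses this to grow a queue of length of order $n^{3/5}$. In Section~\ref{sec:end} we do so from both ends of the word and join the two queues exactly.

We use no theorem from \cite{HP}, but we borrow three ideas from it: returning repeatedly to queues of the form $1^X$, declining to match some ones so that they can be matched later, and treating a suffix by reversal. The queue description appears in Buss and Soltys \cite{BS}, and the greedy rule is from \cite{HHNT}.

\paragraph{Notation.}
Fix $p\in(0,1)$ and put $\mu=p/(1-p)$. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $p$ and may change from line to line. We write $\emp$ for the empty word, $|w|_a$ for the number of letters $a$ in $w$, $\rev(w)$ for the reversal of $w$, and $x^+=\max(x,0)$. A \emph{factor} is a contiguous subword.

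\section{The queue}

We read a word from left to right while keeping a queue of letters. Each letter read is either \emph{pushed} onto the back of the queue or used to \emph{pop} the front letter. A pop is allowed only if the two letters are equal. Write $v\xrightarrow{z}w$ if some sequence of choices turns the queue $v$ into the queue $w$ while reading $z$.

\begin{lemma}\label{lem:queue}
\begin{enumerate}
\item[(a)] A word $s$ is a shuffle square if and only if $\emp\xrightarrow{s}\emp$.
\item[(b)] If $v\xrightarrow{z}w$, then $\rev(w)\xrightarrow{\rev(z)}\rev(v)$.
\item[(c)] If $v\xrightarrow{z}w$, then $|w|_a\equiv|v|_a+|z|_a\pmod 2$ for each letter $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\emp\xrightarrow{s}\emp$, the pushed letters and the popping letters spell the same word. Conversely, suppose two identical copies occupy positions $i_1<\dots<i_n$ and $j_1<\dots<j_n$. Push at the positions $\min(i_r,j_r)$ and pop at the positions $\max(i_r,j_r)$. Both sequences increase with $r$, so this is legal. This proves (a). Parts (b) and (c) hold for a single letter, since reversal exchanges pushes and pops, and they follow in general by induction.
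\end{proof}

The \emph{greedy rule} is to pop whenever possible. It never pushes a letter equal to the front letter. Hence a queue with at most two runs, that is, one of the form $0^x1^y$ or $1^x0^y$, keeps at most two runs under this rule.

\section{The lower bound}\label{sec:lower}

By symmetry we may assume in this section that $p\le1/2$, so $\mu\le1$. Define the \emph{imbalance} $\omega(w)=|w|_1-\mu|w|_0$, and note that $|\omega(w)|\le|w|$.

\begin{lemma}\label{lem:obstruction}
Let $L\ge1$ and $d>0$. Suppose that $|\omega(u)|\le d$ for every factor $u$ of $z$. If $01^{L+1}z$ is a shuffle square, then $|z|\ge L^2/d$.
\end{lemma}

\begin{proof}
Fix a sequence of choices that reads $01^{L+1}z$, starting and ending with the empty queue. The first $L+2$ letters must be pushed. They give the queue $w_0=01^{L+1}$, and $\omega(w_0)\ge L$.

Given a nonempty queue $w_j$, let $z_j$ be the factor read from that moment until the last letter of $w_j$ has been popped, and let $w_{j+1}$ be the resulting queue. Stop at the first $J$ with $w_J=\emp$. The popping letters of $z_j$ spell $w_j$, and its pushed letters spell $w_{j+1}$. Hence
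\[
|z_j|=|w_j|+|w_{j+1}|,\qquad \omega(z_j)=\omega(w_j)+\omega(w_{j+1}).
\]
The second identity gives $|\omega(w_{j+1})|\ge|\omega(w_j)|-d$. So $|w_j|\ge\phi(j)$, where $\phi(x)=(L-dx)^+$. In particular $J\ge L/d$. Since $\phi$ is convex,
\[
|z|\ge\sum_{j=0}^{J-1}\bigl(\phi(j)+\phi(j+1)\bigr)\ge2\int_0^J\phi(x)\,dx=\frac{L^2}{d}.\qedhere
\]
\end{proof}

We use Mogul'skii's small deviation theorem \cite{M} in the following form. If $(S_j)$ is a random walk whose i.i.d.\ steps have mean $0$ and variance $\sigma^2\in(0,\infty)$, and if $b=b(\ell)\to\infty$ with $b=o(\sqrt\ell)$, then
\begin{equation}\label{eq:mog}
\PP\Bigl(\max_{j\le\ell}|S_j|\le b\Bigr)=\exp\Bigl(-(1+o(1))\frac{\pi^2\sigma^2\ell}{8b^2}\Bigr).
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:p}]
Put $b=2n^{1/5}$, $d=2b+2$ and $L=\lceil\sqrt{2nd}\,\rceil$, so that $L\sim2\sqrt2\,n^{3/5}$. Consider the words $s=01^{L+1}ya$ of length $2n$ in which every prefix of $y$ has imbalance in $[-b,b]$, and $a$ is the unique letter that makes $s$ even. Every factor of $ya$ has imbalance in $[-d,d]$, and $|ya|<2n\le L^2/d$. By Lemma~\ref{lem:obstruction}, none of these words is a shuffle square.

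The imbalance of a $p$-random letter has mean $0$ and variance $\mu$. Applying \eqref{eq:mog} with $\ell=2n-L-3$ gives
\[
f_p(n)\ge p^{L+3}\exp\Bigl(-(1+o(1))\frac{\pi^2\mu}{16}n^{3/5}\Bigr)
=\exp\Bigl(-\Bigl(2\sqrt2\log\frac1p+\frac{\pi^2\mu}{16}+o(1)\Bigr)n^{3/5}\Bigr).
\]
For $p=1/2$ the constant is $2\sqrt2\log2+\pi^2/16=2.577\ldots<2.6$.
\end{proof}

\section{Steering a long queue}\label{sec:steer}

From now on $p\in(0,1)$ is arbitrary. Write the input as $1^{G_1}0\,1^{G_2}0\cdots$, and call the numbers $G_i$ its \emph{gaps}. For an infinite $p$-random word they are i.i.d., with $\PP(G_i=j)=(1-p)p^j$ and mean $\mu$. Put
\[
N(a,b)=\sum_{a<i\le b}G_i .
\]
We write $(a,X)\Rightarrow(b,Y)$ if $1^X\xrightarrow{z}1^Y$ for $z=1^{G_{a+1}}0\cdots1^{G_b}0$.

\subsection{Cycles and routes}

The \emph{cycle} $(a,k)$ is the stretch from index $a$ to index $a+2k$. Define
\[
\Delta(a,k)=N(a+k,a+2k)-N(a,a+k),\qquad K(a,k)=\sum_{i=1}^k(G_{a+i}-G_{a+k+i})^+ .
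\]
We call $\Delta(a,k)$ the \emph{gain} of the cycle.

\begin{lemma}\label{lem:cycle}
If $X$ is an integer with $K(a,k)\le X\le N(a,a+k)$, then $(a,X)\Rightarrow(a+2k,\,X+\Delta(a,k))$.
\end{lemma}

\begin{proof}
By the hypothesis, there are integers $0\le y_i\le\min(G_{a+i},G_{a+k+i})$ with $\sum_{i=1}^k(G_{a+i}-y_i)=X$.

For $i=1,\dots,k$, read $1^{G_{a+i}}0$ as follows: pop $G_{a+i}-y_i$ of the original ones, then push $1^{y_i}0$. This pops all $X$ original ones and leaves the queue $1^{y_1}0\cdots1^{y_k}0$.

Next, for $i=1,\dots,k$, read $1^{G_{a+k+i}}0$ as follows: pop $y_i$ ones, push the remaining ones, then pop a zero. The final queue consists of $\sum_i(G_{a+k+i}-y_i)=X+\Delta(a,k)$ ones.
\end{proof}

For random gaps, let $\nu=\EE(G_1-G_2)^+=\mu-\EE\min(G_1,G_2)<\mu$. Put
\[
\beta=\frac{\mu+\nu}2,\qquad \eta=\frac{\mu-\nu}{12},
\]
so that $\nu=\beta-6\eta$ and $\mu=\beta+6\eta$. Fix an integer $q\ge2$ with
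\begin{equation}\label{eq:q}
(1+1/q)\,\nu<\beta-5\eta,\qquad (1-1/q)\,\mu>\beta+5\eta .
\end{equation}
A \emph{scale} is a positive multiple $m$ of $2q$. Given a scale $m$, put
\[
\rho=\frac{\eta m}{200q},
\]
and call a cycle $(a,k)$ \emph{admissible} if $|k-m|\le m/q$. A sequence $G_1,\dots,G_T$ is \emph{$m$-regular} if both of the following hold.
\begin{enumerate}
\item[(R1)] $|N(a,b)-\mu(b-a)|\le\rho$ whenever $0\le a\le b\le T$ and $b-a\le2m$.
\item[(R2)] $K(a,k)\le(\beta-5\eta)m$ and $N(a,a+k)\ge(\beta+5\eta)m$ for every admissible cycle within $[0,T]$.
\end{enumerate}
Initial segments of an $m$-regular sequence are $m$-regular.

There are $O(Tm)$ conditions here. By \eqref{eq:q}, each can fail only if a sum of at most $2m$ i.i.d.\ variables with exponential tails deviates from its mean by $\Omega(m)$. Chernoff's bound therefore gives, for large $m$ and all $T$,
\begin{equation}\label{eq:regular}
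\PP(G_1,\dots,G_T\text{ is not $m$-regular})\le Te^{-cm}.
\end{equation}

A \emph{route} from $A$ to $B$ is a sequence of consecutive admissible cycles that starts at $A$ and ends at $B$. Its \emph{partial gain} at an endpoint of one of these cycles is the sum of the gains up to that point. For an $m$-regular sequence, (R1) shows that every admissible cycle has $|\Delta|\le2\rho$. Also, (R2) and Lemma~\ref{lem:cycle} immediately give the following.

\begin{lemma}\label{lem:route}
Let $G_1,\dots,G_T$ be $m$-regular, and let $X$ be an integer with $|X-\beta m|\le\eta m$. If a route from $0$ to $T$ has total gain $\Gamma$ and all its partial gains lie in $[-4\eta m,4\eta m]$, then $(0,X)\Rightarrow(T,X+\Gamma)$.
\end{lemma}

\subsection{Keeping the queue length nearly constant}

A \emph{standard pair at $a$} consists of the two cycles $(a,m)$ and $(a+2m,m)$. The next lemma is deterministic, and $T$ may be arbitrarily large. The idea is that shifting a string of cycles $(a,m),(a+2m,m),\dots$ by $m$ reverses the sign of its gain, up to boundary terms.

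\begin{lemma}\label{lem:hold}
Let $G_1,\dots,G_T$ be $m$-regular, where $T\ge10qm$ is even. For every even $r$ there is a route from $0$ to $T$ such that
\begin{enumerate}
\item[(i)] all partial gains have absolute value at most $\eta m/2$;
\item[(ii)] it contains at least $T/(8m)$ standard pairs at indices $a\equiv r\pmod m$, no two sharing a cycle.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi(i)=-1$ if $i-r$ is congruent to one of $1,\dots,m$ modulo $2m$, and let $\chi(i)=1$ otherwise. Put
\[
W(a)=\sum_{i=1}^a\chi(i)(G_i-\mu).
\]
Splitting an interval into pieces on which $\chi$ is constant and using (R1), we get
\begin{equation}\label{eq:W}
|W(b)-W(a)|\le\Bigl(\frac{b-a}{m}+2\Bigr)\rho\qquad(0\le a\le b\le T).
\end{equation}
Let $P_{1}=r+2m\mathbb Z$ and $P_{-1}=r+m+2m\mathbb Z$. Both sets consist of even numbers. For $\sigma=\pm1$ and $a\in P_\sigma$,
\begin{equation}\label{eq:phase}
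\Delta(a,m)=\sigma\bigl(W(a+2m)-W(a)\bigr).
\end{equation}

\emph{Crossing one segment.}
Let $A,B\in[0,T]$ be even with $B-A\ge10qm$, and let $\sigma=\pm1$. Every even distance in $[(2q-2)m,2qm]$ can be covered by exactly $q$ admissible cycles. Choose $A',B'\in P_\sigma$ such that $A'-A$ and $B-B'$ lie in this range. Go from $A$ to $A'$ by $q$ admissible cycles, from $A'$ to $B'$ by cycles with $k=m$, and from $B'$ to $B$ by $q$ admissible cycles.

Within each of the two end pieces, the partial gain changes by at most $2q\rho$. By \eqref{eq:W}, $W$ changes there by at most $3q\rho$. Together with \eqref{eq:phase}, this shows that at every cycle endpoint $a$ of this route,
\begin{equation}\label{eq:track}
\bigl|(\text{partial gain at }a)-\sigma(W(a)-W(A))\bigr|\le10q\rho .
\end{equation}
The number of disjoint standard pairs in the middle piece is at least
\[
\frac{B-A-4qm}{4m}-\frac12\ge\frac{B-A}{8m},
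\]
and they are all at indices congruent to $r$ modulo $m$.

\emph{Choosing the segments.}
Put $A_0=0$. Given $A_j$, let $A_{j+1}$ be the least even $B$ with
\[
A_j<B\le T-10qm\qquad\text{and}\qquad|W(B)-W(A_j)|\ge11q\rho .
\]
If there is no such $B$, put $A_{j+1}=T$ and stop. Every segment $[A_j,A_{j+1}]$ has length at least $10qm$. For the last segment this holds by construction, and for the others it follows from \eqref{eq:W}. By minimality and \eqref{eq:W}, every even $a\in[A_j,A_{j+1}]$ satisfies
\[
|W(a)-W(A_j)|\le11q\rho+(10q+2)\rho\le22q\rho .
\]
Cross each segment as above. This gives (ii). For either choice of $\sigma$, \eqref{eq:track} shows that the partial gains measured from the start of a segment have absolute value at most $32q\rho$ within that segment.

\emph{Choosing the signs.}
On every segment except the last, $|W(A_{j+1})-W(A_j)|>10q\rho$. So by \eqref{eq:track}, the choice of $\sigma$ lets us prescribe the sign of the total gain on that segment. Make it opposite to the sign of the gain accumulated before $A_j$, choosing arbitrarily if that gain is zero. By induction, the accumulated gain at the start of every segment has absolute value at most $32q\rho$. On the last segment choose either sign. All partial gains then have absolute value at most $64q\rho\le\eta m/2$, which is (i).
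\end{proof}

\subsection{Hitting an exact target}

For $0\le j\le m/q$, a standard pair at $a$ can be replaced by the two admissible cycles $(a,m+j)$ and $(a+2m+2j,m-j)$. This moves only the endpoint shared by the two cycles. Writing $N(x)=N(0,x)$, their total gain is
\[
N(a)-2N(a+m+j)+2N(a+2m+2j)-2N(a+3m+j)+N(a+4m).
\]
So the replacement changes the gain by $2F_a(j)$, where
\[
F_a(j)=N(a+2m,\,a+2m+2j)-N(a+m,\,a+m+j)-N(a+3m,\,a+3m+j).
\]
The three intervals here are disjoint, since $2j\le m$. Thus, for random gaps, $j\mapsto F_a(j)$ is a random walk with steps distributed as $G_1+G_2-G_3-G_4$.

Put $h=\lceil40\eta m^{1/3}\rceil$ and $H=\kappa h^2$, where $\kappa$ is an integer constant chosen in the next paragraph. For large $m$ we have $H\le m/q$. Call $a$ \emph{good} if the set $\{F_a(j):0\le j\le H\}$ contains the number $1$, a number in $[h,2h]$, and a number in $[-2h,-h]$. Otherwise call $a$ \emph{bad}.

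The steps of the walk have mean zero, positive variance and exponential tails. By Donsker's theorem we can fix $\kappa$ so that, for all large $m$, with probability at least $0.99$ the walk goes both above $h$ and below $-h$ within $H$ steps. The probability that one of these steps exceeds $h$ in absolute value tends to $0$. The walk is irreducible and recurrent on $\mathbb Z$, so the probability that it misses $1$ during these steps also tends to $0$. Hence, for large $m$,
\begin{equation}\label{eq:bad}
\PP(a\text{ is bad})\le1/64 .
\end{equation}

Call $G_1,\dots,G_T$ \emph{$m$-flexible} if at most $T/32$ of the integers $a\in[0,T-4m]$ are bad.

\begin{lemma}\label{lem:flex}
For all large scales $m$ and all $T\ge m^{5/3}$, the random sequence $G_1,\dots,G_T$ is $m$-flexible with probability at least $1-e^{-cm}$.
\end{lemma}

\begin{proof}
We use the standard colouring argument for partly dependent variables (see \cite{J}). The events that $a$ and $a'$ are bad depend on disjoint sets of gaps, unless $a-a'$ is within $2H$ of one of $0,\pm m,\pm2m$. So the indices can be split into $25H$ classes such that the events within each class are mutually independent.

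Let $U$ be the number of bad indices in $[0,T-4m]$. H\"older's inequality across the classes and Hoeffding's lemma within each class give
\[
\EE e^{\lambda(U-\EE U)}\le\exp(25H\lambda^2T/8)\qquad(\lambda>0).
\]
By \eqref{eq:bad}, $\EE U\le T/64$. Markov's inequality, with $\lambda$ a small constant multiple of $1/H$, gives $\PP(U>T/32)\le e^{-cT/H}$. Finally, $H=O(m^{2/3})$.
\end{proof}

\begin{proposition}\label{prop:steer}
Let $m$ be a sufficiently large scale and let $T\ge m^{5/3}$ be even. Suppose that $G_1,\dots,G_T$ is $m$-regular and $m$-flexible. Then $(0,X)\Rightarrow(T,Y)$ for all integers
\[
X,Y\in[(\beta-\eta)m,(\beta+\eta)m]\qquad\text{with}\qquad Y\equiv X+N(0,T)\pmod2 .
\]
\end{proposition}

\begin{proof}
One of the $m/2$ even residue classes $r$ modulo $m$ contains at most $T/(16m)$ of the bad indices in $[0,T-4m]$. Take the route given by Lemma~\ref{lem:hold} for this $r$. It contains at least $T/(16m)\ge m^{2/3}/16$ disjoint standard pairs at good indices.

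Let $\Gamma$ be its total gain. Since $\Delta(a,k)\equiv N(a,a+2k)\pmod2$, we have $\Gamma\equiv N(0,T)\pmod 2$. So $d=(Y-X-\Gamma)/2$ is an integer, and $|d|\le\frac54\eta m$.

We go through the good pairs from left to right and choose values $F_a(j)$ that sum to $d$. Call $d$ minus the sum chosen so far the \emph{remainder}.
\begin{itemize}
\item If $d\ge0$, choose values in $[h,2h]$ as long as the remainder is at least $2h$.
\item If $d<0$, choose values in $[-2h,-h]$ as long as the remainder is negative.
\end{itemize}
In both cases the remainder ends in $[0,2h)$. Now choose the value $1$ until the remainder is $0$, and leave all further pairs unchanged. There are enough good pairs, because for large $m$ the number used is at most
\[
\frac{|d|}h+1+2h\le\frac{m^{2/3}}{32}+1+2h\le\frac{m^{2/3}}{16}.
\]

Make the corresponding replacements. The new route has total gain $\Gamma+2d=Y-X$. Every partial sum of the chosen values has absolute value at most $|d|+2h$, and every moved endpoint is one cycle away from an unmoved one. So every partial gain of the new route has absolute value at most
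\[
\tfrac12\eta m+2(|d|+2h)+2\rho\le3\eta m+4h+2\rho\le4\eta m .
\]
Lemma~\ref{lem:route} completes the proof.
\end{proof}

\section{Growing a long queue}\label{sec:grow}

\begin{proposition}\label{prop:grow}
There are $c,C_1>0$ such that the following holds for every sufficiently large scale $M$. With probability at least $1-e^{-cM}$, an infinite $p$-random word has a prefix $u$ of length at most $C_1M^{5/3}$ such that $\emp\xrightarrow{u}1^X$ for some $X\in[\beta M,(\beta+\eta)M]$.
\end{proposition}

We will apply Proposition~\ref{prop:steer} at geometrically increasing scales. Failures at small scales are too likely to be ignored, so we first show how to restart after one.

\begin{lemma}\label{lem:restart}
Fix an integer $x_0\ge1$. There are $\lambda_0,C>0$, depending on $p$ and $x_0$, with the following property. From any queue $w$ with at most two runs, one can read $p$-random letters up to a stopping time $V$ and end with a queue $1^X$, where $X\ge x_0$. The choices depend only on $w$ and these $V$ letters, and
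\[
\EE e^{\lambda V}\le Ce^{C\lambda|w|}\qquad(0\le\lambda\le\lambda_0).
\]
\end{lemma}

\begin{proof}
To \emph{clean} a queue, apply the greedy rule until the queue contains no zero. A \emph{pass} lasts until all letters present at its start have been popped. A queue $0^x1^y$ becomes clean within one pass, since only ones are pushed while its zeros are popped. A queue $1^x0^y$ has the form $0^{x'}1^{y'}$ after one pass. So cleaning $w$ takes at most two passes.

Given the past, the waiting time for the next pop from a nonempty queue is geometric with success probability $p$ or $1-p$. Its moment generating function is at most $e^{\alpha\lambda}$ for small $\lambda\ge0$, where $\alpha=\alpha(p)$. The length $V_1$ of the first pass is a sum of $|w|$ waiting times. The length $V_2$ of the second is a sum of at most $V_1$ waiting times. Hence, for small $\lambda\ge0$,
\begin{equation}\label{eq:clean}
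\EE e^{\lambda(V_1+V_2)}\le\EE e^{(1+\alpha)\lambda V_1}\le e^{\alpha(1+\alpha)\lambda|w|}.
\end{equation}

First clean $w$. Then, as long as the queue is $1^X$ with $X<x_0$, perform the following trial. Look at the next $x_0$ letters. If they are all ones, push them, which ends the procedure. Otherwise call the trial unsuccessful, process these letters greedily, and clean the resulting queue, whose length is at most $2x_0$.

By \eqref{eq:clean}, the length $V'$ of a trial satisfies, conditionally on the past,
\[
\EE\bigl[e^{\lambda V'};\ \text{unsuccessful}\bigr]\le(1-p^{x_0})e^{C\lambda}\le\theta
\]
for some fixed $\theta<1$ and all small $\lambda\ge0$. Summing over the number of unsuccessful trials, the total length of the trials has moment generating function at most $e^{\lambda x_0}/(1-\theta)$. Together with \eqref{eq:clean}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:grow}]
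Put $\gamma=\eta/(2\beta)$, and let $x_0$ be a large constant, fixed below. We read the word in \emph{rounds}. Each round ends at a stopping time, and its choices depend only on letters up to that time. So the unread word at the start of a round is $p$-random and independent of the past. All estimates for a round are conditional on this past.

\emph{One round.}
A round starts with a queue $1^X$, where $X\ge x_0$. Let $m$ be the least scale with $\beta m\ge X$, let $T=2\lceil m^{5/3}\rceil$, and let $G_1,G_2,\dots$ be the gaps of the unread word. For large $x_0$, the interval $[X,(1+2\gamma)X]$ lies in $[(\beta-\eta)m,(\beta+\eta)m]$, and $[(1+\gamma)X,(1+2\gamma)X]$ contains integers of both parities.

Let $\tau$ be the least $t\le T$ for which $G_1,\dots,G_t$ is not $m$-regular, with $\tau=T$ if there is none. Reveal the unread word up to its $\tau$th zero. The round \emph{succeeds} if $G_1,\dots,G_T$ is $m$-regular and $m$-flexible, which is determined by the revealed letters. In that case we use Proposition~\ref{prop:steer} to end the round at the $T$th zero with a queue $1^Y$, where
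\begin{equation}\label{eq:growth}
(1+\gamma)X\le Y\le(1+2\gamma)X .
\end{equation}

Otherwise the round \emph{fails}. The sequence $G_1,\dots,G_{\tau-1}$ is still $m$-regular. If $\tau-1\ge10qm$, let $b$ be the largest even integer at most $\tau-1$. If not, let $b=0$. Then $(0,X)\Rightarrow(b,X')$ for some $X'\le X+\eta m/2$. This is trivial for $b=0$, and otherwise follows from Lemmas~\ref{lem:hold} and~\ref{lem:route}. Continue greedily up to the $\tau$th zero, obtaining a queue $w$ with at most two runs. Since $\tau-1-b\le10qm$, (R1) gives $N(b,\tau-1)\le Cm$. Therefore
\begin{equation}\label{eq:w}
|w|\le CX+\max_{i\le T}G_i .
\end{equation}
Now apply Lemma~\ref{lem:restart} to $w$ and the unrevealed letters. This reads $V$ further letters and ends the round with a queue $1^Y$, where $x_0\le Y\le|w|+V$.

Define the \emph{cost} of the round to be $D=X+Y+V$ if it fails, and $D=0$ if it succeeds.

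\emph{The cost of one round.}
By \eqref{eq:regular} and Lemma~\ref{lem:flex}, the round fails with probability at most $e^{-c_0X}$. Here $c_0>0$ does not depend on $x_0$, provided $x_0$ is large. Fix $x_0$ large enough for everything above, and so that
\begin{equation}\label{eq:x0}
\sum_{j\ge0}\exp\bigl(-c_0(1+\gamma)^jx_0/4\bigr)\le\frac12 .
\end{equation}

On failure, $D\le X+|w|+2V$. For small $\lambda>0$ we also have
\[
\EE\exp\Bigl(\lambda\max_{i\le T}G_i\Bigr)\le T\,\EE e^{\lambda G_1}\le e^{CX}.
\]
So Lemma~\ref{lem:restart} and \eqref{eq:w} give a constant $\lambda_1>0$ with $\EE e^{\lambda_1D}\le e^{CX}$. By Jensen's inequality, every sufficiently small constant $\lambda>0$ satisfies
\[
\EE e^{2\lambda D}\le e^{2\lambda CX/\lambda_1}\le e^{c_0X/2}.
\]
Fix such a $\lambda\le\lambda_0$. The Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:cost}
\EE\bigl[e^{\lambda D};\ \text{the round fails}\bigr]\le e^{c_0X/4}\,e^{-c_0X/2}=e^{-c_0X/4}.
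\end{equation}

\emph{The total cost.}
Start by applying Lemma~\ref{lem:restart} to the empty queue, and let $D_0$ be the number of letters this reads. Then perform rounds forever. Group the rounds into \emph{attempts}, where an attempt ends with its first failed round and is infinite if it has none.

By \eqref{eq:growth}, after $j$ successful rounds of an attempt the queue has length at least $(1+\gamma)^jx_0$. So \eqref{eq:x0} and \eqref{eq:cost} show that, conditionally on everything before an attempt,
\[
\EE\bigl[e^{\lambda\cdot(\text{cost of its failed round})};\ \text{the attempt is finite}\bigr]\le\tfrac12 .
\]
In particular, almost surely some attempt is infinite. Let $D^*$ be $D_0$ plus the costs of all rounds. Summing over the number of finite attempts gives
\[
\EE e^{\lambda D^*}\le\EE e^{\lambda D_0}\sum_{i\ge0}2^{-i}\le C .
\]
Hence $D^*<\beta M$ with probability at least $1-Ce^{-\lambda\beta M}$.

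\emph{The number of letters read.}
Suppose $D^*<\beta M$. Apart from its use of Lemma~\ref{lem:restart}, a round starting from $1^X$ reads at most $CX^{5/3}$ zeros. Within an attempt the values of $X$ grow geometrically. If the attempt ends with a round of cost $D$, then both $V$ and the last value of $X$ are at most $D$, so the attempt reads at most $CD^{5/3}$ zeros. Therefore at most $C(D^*)^{5/3}\le CM^{5/3}$ zeros are read before the infinite attempt.

The infinite attempt starts with a queue of length at most $D^*<\beta M$. Consider its first round that ends with a queue of length at least $\beta M$. By \eqref{eq:growth}, this length is at most $(1+2\gamma)\beta M=(\beta+\eta)M$, and it is reached after at most $CM^{5/3}$ further zeros.

We have found a prefix $u$ that leads to the required queue and contains at most $C_2M^{5/3}$ zeros, for a constant $C_2$. Put $C_1=2C_2/(1-p)$. By Chernoff's bound, with probability at least $1-e^{-cM}$ the first $\lfloor C_1M^{5/3}\rfloor$ letters contain more than $C_2M^{5/3}$ zeros. In that case $|u|\le C_1M^{5/3}$.
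\end{proof}

\section{The upper bound and two consequences}\label{sec:end}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:p}]
Let $s$ consist of the first $2n$ letters of an infinite $p$-random word. Let $M$ be the largest scale with
\[
C_1M^{5/3}\le n/2\qquad\text{and}\qquad M^{5/3}\le(1-p)n/2 .
\]
Then $M=\Theta(n^{3/5})$. With probability at least $1-e^{-cM}$, all of the following hold.
\begin{enumerate}
\item[(a)] The word $s$ has a prefix $u$ and a suffix $u'$, each of length at most $n/2$, such that $\emp\xrightarrow{u}1^X$ and $1^Y\xrightarrow{u'}\emp$ for some $X,Y\in[\beta M,(\beta+\eta)M]$.
\item[(b)] Every factor of $s$ of length $n$ has at least $M^{5/3}$ zeros, and $s$ has no run of more than $\eta M$ ones.
\item[(c)] For every $0\le t\le2n$ and every integer $T\in[M^{5/3},2n]$, the first $T$ gaps of the infinite word that starts after position $t$ form an $M$-regular and $M$-flexible sequence.
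\end{enumerate}
For (a), apply Proposition~\ref{prop:grow} to $s$ and to $\rev(s)$, and use Lemma~\ref{lem:queue}(b). Statement (b) follows from Chernoff's bound and the bound $2np^{\eta M}$ on the probability of a long run. Statement (c) follows from \eqref{eq:regular} and Lemma~\ref{lem:flex}. The union bounds cost only a factor polynomial in $n$.

Assume (a)--(c), and suppose that $s$ is even. Write
\[
s=u\,y\,u',\qquad y=1^{G_1}0\cdots1^{G_T}0\,1^g .
\]
Since $|y|\ge n$, (b) gives $T\ge M^{5/3}$ and $g\le\eta M$. By Lemma~\ref{lem:queue}(c), both $|u|_0$ and $|u'|_0$ are even, while $|u|_1\equiv X$ and $|u'|_1\equiv Y\pmod 2$. As $s$ is even, it follows that $T$ is even and
\[
Y-g\equiv X+N(0,T)\pmod2 .
\]
Both $X$ and $Y-g$ lie in $[(\beta-\eta)M,(\beta+\eta)M]$. By (c) and Proposition~\ref{prop:steer}, $(0,X)\Rightarrow(T,Y-g)$. Pushing the last $g$ ones of $y$, we obtain
\[
\emp\xrightarrow{u}1^X\xrightarrow{y}1^Y\xrightarrow{u'}\emp .
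\]
So $s$ is a shuffle square, and $f_p(n)\le e^{-cM}$. This completes the proofs of Theorems~\ref{thm:p} and~\ref{thm:main}.
\end{proof}

He and Post \cite{HP} deduced from their theorem that almost every binary word becomes a shuffle square after deleting at most two letters. This is the average case of the twins problem of Axenovich, Person and Puzynina \cite{APP}. Theorem~\ref{thm:p} gives a stronger form.

\begin{corollary}
For large $\ell$, with probability at least $1-\exp(-c\ell^{3/5})$, a $p$-random word of length $\ell$ can be made into a shuffle square by deleting one occurrence of each letter that occurs an odd number of times.
\end{corollary}

\begin{proof}
Append to the word $s$, in increasing order, one copy of each letter that occurs an odd number of times. This gives an even word $s'$. On each parity class the map $s\mapsto s'$ is injective, and it multiplies probabilities by at least $p(1-p)$. So by Theorem~\ref{thm:p}, $s'$ is a shuffle square with probability at least $1-\exp(-c\ell^{3/5})$. In that case, delete each appended letter together with its partner in the other copy. The appended letters are distinct, so their partners lie in $s$.
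\end{proof}

He and Post also sketch a linear-time algorithm that finds the two copies with probability $1-o(1)$. If polynomial time is allowed, the failure probability can be made much smaller.

\begin{corollary}
For fixed $p$, a deterministic polynomial-time algorithm splits a $p$-random word of length $2n$, conditioned to be even, into two identical subsequences with probability at least $1-\exp(-cn^{3/5})$ for large $n$.
\end{corollary}

\begin{proof}
Form a directed graph on the $O(n^3)$ pairs $(t,w)$, where $t$ is a position in the input and $w$ is a queue of length at most $2n$ with at most two runs. Its edges are the single pushes and pops between such queues, the transitions of Lemma~\ref{lem:cycle} started at any position, and the transitions obtained by applying that lemma to the reversed input and using Lemma~\ref{lem:queue}(b). The graph can be built in polynomial time, and any path from $(0,\emp)$ to $(2n,\emp)$ gives a splitting. The proof of the upper bound uses only these transitions, and a $p$-random word of length $2n$ is even with probability at least $1/2$. So such a path exists with the stated probability.
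\end{proof}

We have not determined whether $n^{-3/5}\log f_p(n)$ converges.

\end{document}
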